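# Frequency Resonances in Extreme Mass-Ratio Inspirals: Exact Memory and the Transition to Capture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact object spiraling into a massive black hole typically crosses orbital resonances. Gair, Yunes and Bender modeled such a crossing by $y'=1+k\cos(xy)$. They computed the late-time slope of $y$ through order $k^4$ and placed the transition from growth to decay at $k=1$. Here the late-time behavior is determined rigorously for every $k>0$ and every initial value. The slope is exactly $(1+\sqrt{4-3k^2})/3$, the oscillatory harmonics are summed, and the constant offset in the earlier solution is shown to be a growing power of $x$. Growth persists up to $k=2/\sqrt3$, where the captured phase has an essential singularity. Above this value the separatrices obey a quantization rule with an explicit Airy correction. As a special case, the Bender–Fring–Komijani law $a_n\sim2^{5/6}\sqrt n$ is proved and extended by two further terms. The classification also holds for forces with arbitrarily many harmonics.

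## I. Introduction

"*Such assertions are often fruitful sources of mathematical theorems.*" Arnold made this remark about the averaging principle, just after observing that the principle is, strictly speaking, untrue [1]. Averaging can fail when a phase that was assumed to be fast slows down. This happens in an extreme mass-ratio inspiral (EMRI) when two orbital frequencies become commensurate. The radiation-reaction force then acquires a slowly varying part, which leaves a lasting mark on the waveform [2].

### Frequency Resonances in Extreme Mass-Ratio Inspirals

Gair, Yunes and Bender (GYB) proposed two models of a resonance crossing [3]. Their phase model, $\phi''=1+k\cos\phi$, has a first integral. Phase descriptions are generally preferred in waveform studies [4–6] and are not treated here. Their frequency model is

$$y'=1+k\cos(xy),\qquad y(0)=a,\tag{1}$$

where $x$ is a scaled time, $y$ is the resonant frequency, and $k>0$ is the strength of the resonance. For small $k$ they obtained

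$$y\sim b+\Big(1-\frac{k^2}{4}-\frac{3k^4}{64}\Big)x+\frac1x\Big(\frac k2\sin\varphi+\frac{k^2}{16}\sin2\varphi+\frac{k^3}{96}\sin3\varphi\Big),\tag{2}$$

where $b$ is a constant and $\varphi$ is $x$ times the nonoscillatory part of $y$. They called the change of slope a *resonant memory*, and concluded that $y$ grows linearly for $k<1$ and decays like $1/x$ for $k>1$. Mihaylov and Gair later continued the perturbative study of both models [6].

The related equation $y'=\cos(\pi xy)$ appears in the text of Bender and Orszag [7]. Bender, Fring and Komijani (BFK) interpreted the initial values $a_n$ of its separatrices as nonlinear eigenvalues, and found $a_n\sim2^{5/6}\sqrt n$ by formal asymptotics [8]. Kerr rederived this law by averaging over the phase $xy$, with a formal remainder $O(n^{-1/2})$ [9]. Komijani extended the leading-order law to other oscillatory functions [10], and Shigaki related the separatrices to Borel sums [11].

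We call a solution *growing* if $xy\to+\infty$, and *captured* if $xy$ tends to a finite limit $L$. Define

$$s_\pm=\frac{1\pm\sqrt{4-3k^2}}{3},\qquad k_c=\frac2{\sqrt3}.\tag{3}$$

Our principal result is the following classification for (1). In it $a_*=a_*(k)$ is a finite, strictly negative number.

| Strength | Behavior as $x\to\infty$ |
|---|---|
| $0<k<1$ | $y/x\to s_+$ for every $a$ |
| $k=1$ | $y/x\to2/3$ or capture; the former for all $a\ge0$ |
| $1<k<k_c$ | $y/x\to s_+$ if $a>a_*$; $y/x\to s_-$ if $a=a_*$; capture if $a<a_*$ |
| $k=k_c$ | $y/x\to1/3$ if $a\ge a_*$; capture if $a<a_*$ |
| $k>k_c$ | capture for every $a$ |

For $k<k_c$, every solution of slope $s_+$ satisfies

$$y=Y(x)+\frac2x\sum_{m=1}^\infty\frac{\beta^m}{m}\sin[m\,xY(x)]+O(x^{\gamma-2}),\qquad Y=s_+x+Cx^\gamma+O(x^{2\gamma-1}).\tag{4}$$

Here $\beta=(1-s_+)/k$ and $\gamma=(1-s_+)/(2s_+)\in(0,1)$. The function $Y$ solves an explicit averaged equation, and $C$ is strictly increasing in $a$. For fixed $a>a_*(k_c)$, the captured phase diverges according to

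$$\log L=\frac{8\pi}{3\sqrt{3k^2-4}}+O(1)\qquad(k\to k_c^+).\tag{5}$$

For $k>k_c$ we prove a three-term quantization rule for the separatrices. The same proof gives, for the BFK equation,

$$a_n^2=2^{5/3}\Big[n-\frac14+Bn^{-1/3}+o(n^{-1/3})\Big],\tag{6}$$

where $B\approx0.0592$ is an explicit sum over the zeros of the Airy function.

The use of $xy$ as the averaging phase follows Kerr [9]. Near-identity transformations [12] and the Riccati–Airy description of a fold [13] are standard tools. All the estimates that we need are proved below.

Section II finds the possible slopes and Sec. III derives (4). Section IV analyzes the transition and Sec. V treats the separatrices. Section VI allows more general forces, and Sec. VII concludes.

## II. Leading-Order Asymptotic Behavior for Large $x$

It costs nothing to consider

$$y'=f(xy),\qquad y(0)=a,\tag{7}$$

with $f$ real-analytic, $2\pi$-periodic and nonconstant. Solutions exist for all $x$, depend smoothly on $a$, and do not cross. Angle brackets denote the mean over a period. We write $A_1\asymp A_2$ when $A_1/A_2$ lies between two positive constants.

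### A. Growth and Capture

Put $u=xy$, so that $u'=y+xf(u)$. At a critical point of $u$ with $x>0$ we have $u''=2f(u)=-2y/x$. Thus $u$ has only maxima where $y>0$ and only minima where $y<0$. A nonzero solution vanishes at most once, because $y'=f(0)$ at every zero. Hence $u$ is eventually monotone and has a limit $L\in[-\infty,\infty]$. If $L$ is finite, then $y\to0$ and $y'\to f(L)$, so $f(L)=0$.

Where $y>0$ and $u'>0$, we use $u$ as the independent variable and set $w=x/y$. Then $x^2=uw$, $y^2=u/w$, $1+wf>0$, and

$$u\frac{dw}{du}=F(w,u)\equiv\frac{2w}{1+wf(u)}-w,\qquad\frac{d(y^2)}{du}=\frac{2f(u)}{1+wf(u)}.\tag{8}$$

Let $w_0=1/|\min f|$ if $f$ takes negative values, and $w_0=\infty$ otherwise. Note that $u'>0$ whenever $0<w<w_0$. On this interval define

$$g(w)=\langle F(w,\cdot)\rangle=w\Big[2\Big\langle\frac1{1+wf}\Big\rangle-1\Big].\tag{9}$$

The function $g(w)/w$ is strictly convex and equals $1$ at $w=0$. If $f\ge0$, it decreases to $-1$, so $g$ has one simple zero $w_+$. Otherwise it tends to $+\infty$ at $w_0$, because $1+w_0f$ has a zero of order at least two. In that case $g$ has two simple zeros $w_+<w_-$, one double zero, or no zero.

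Fix $\omega\in(0,w_0)$ and put $Z=u(w-\omega)$. Since $F+w=2/(1/w+f)$ increases with $w$,

$$\frac{dZ}{du}\ge F(\omega,u)\ \text{ where }Z\ge0,\qquad\frac{dZ}{du}\le F(\omega,u)\ \text{ where }Z\le0.\tag{10}$$

The integral of $F(\omega,\cdot)$ over any interval $[u_1,u_2]$ differs from $g(\omega)(u_2-u_1)$ by at most a constant $M_\omega$. This gives two barriers.

**(i)** If $g(\omega)\le0$ and $Z<-M_\omega$ at some point, then $w<\omega$ from then on, and the solution is growing.

**(ii)** If $g(\omega)\ge0$ and $Z>M_\omega$ at $u=u_1$, then $Z>g(\omega)(u-u_1)$ for as long as $u$ increases.

We now show that along any growing solution $w$ converges to a zero of $g$. Let $\ell=\liminf w$, which is positive because $f$ is bounded. We first check that $\ell<w_0$.

If $w_0$ is finite, then $w<w_0$ whenever $u$ crosses a minimum of $f$, so $\ell\le w_0$. If equality held, we could apply (ii) with $g(\omega)>w_0$ and obtain the contradiction $\ell\ge\omega+g(\omega)>w_0$.

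If $f\ge0$, then $y$ is nondecreasing. Over a period that starts at $u\ge2\pi$ with $w=w_1$, we therefore have $w\le2w_1$. During that period $uw$ increases by at most $2\pi[2w_1+g(2w_1)]$, which is less than $2\pi w_1$ for large $w_1$. So $w$ ends the period below $w_1$ and cannot tend to infinity.

Suppose now that $\limsup w>\ell$, and choose $\omega<w_0$ strictly between the two. Then $Z$ takes arbitrarily large values of both signs at late times, contradicting (i) or (ii). Therefore $w\to\ell$. Integrating $d(uw)/du=\ell+F(\ell,u)+o(1)$ gives $g(\ell)=0$.

Assume from now on that $\langle f\rangle\ge0$. Then $L=-\infty$ is impossible. Indeed, $-y$ solves (7) with the force $-f(-u)$, for which Jensen's inequality gives $g(w)\ge w>0$. Every solution is thus growing or captured.

Finally, let $f$ take negative values. If $U>0$ and $f(U)<0$, the hyperbola $xy=U$ can only be crossed downward once $x^2>U/|f(U)|$. A solution is captured exactly when it lies below such a hyperbola at such a time. The captured initial values therefore form a nonempty open set.

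If $g$ has a zero $\omega$, then by (i) the solution through a point with $w=\omega/2$ and $u$ large is growing. By the ordering of solutions, the growing initial values form a half-line $[a_*,\infty)$.

The hypothesis of (i) is open in $a$, so the solution with $a=a_*$ never satisfies it. When $g$ has two zeros, any solution with $w\to w_+$ does satisfy it, for $\omega\in(w_+,w_-)$. Hence $w\to w_-$ for $a=a_*$. Section III shows that no other solution has this limit.

### B. Resonant Memory

For $f=1+k\cos u$, the mean in (9) is elementary:

$$g(w)=\frac{2w}{\sqrt{(1+w)^2-k^2w^2}}-w.\tag{11}$$

Its zeros are the reciprocals of the positive roots of $3s^2-2s+k^2-1=0$, which are the slopes (3). There is one positive root for $k\le1$, there are two for $1<k<k_c$, and there is none for $k>k_c$.

For $k<1$ the force has no zero, so capture is impossible. For $k=1$ and $a\ge0$, the solution is nondecreasing and positive for $x>0$, so it is growing. This proves the table, apart from the uniqueness of the solution with slope $s_-$ (Sec. III A) and the inequality $a_*<0$ (Sec. IV A).

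The expansion $s_+=1-k^2/4-3k^4/64-\cdots$ reproduces the slope in (2). This series is regular at $k=1$, and its radius of convergence is $k_c$.

## III. Higher-Order Asymptotic Behavior for $x\gg1$

### A. The Averaged Solution

Define the periodic function $P(w,u)=\int_0^u[F(w,v)-g(w)]\,dv$. Set $W=w-P(w,u)/u$ and $\tau=\log u$. On compact subintervals of $(0,w_0)$, and for large $u$, Eq. (8) becomes

$$\frac{dW}{d\tau}=g(W)+e^{-\tau}R(W,u),\qquad R=(1+g')P-P_wF+O(1/u),\tag{12}$$

where $R$ and $\partial R/\partial W$ are bounded.

Consider a simple zero $1/s$ of $g$, and let $\lambda=g'(1/s)$. Differentiating (9) and using $\langle2s/(s+f)\rangle=1$, we find

$$\gamma\equiv1+2\lambda=\Big\langle\Big(\frac{f-s}{f+s}\Big)^2\Big\rangle>0.\tag{13}$$

Thus $-1/2<\lambda<0$ at $w_+$, whereas $\lambda>0$ at $w_-$. For (11), $\lambda=(1-3s)/(4s)$ and $\gamma=(1-s)/(2s)$.

Let $\xi(W)$ be the analytic solution of $g\,\xi'=\lambda\xi$ that has $\xi=0$ and $\xi'=1$ at the zero. Then

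$$\frac{d}{du}\big[u^{-\lambda}\xi(W)\big]=u^{-\lambda-2}\xi'(W)R(W,u).\tag{14}$$

The right side is integrable. Every solution tending to the zero therefore has $\xi(W)=Ku^\lambda+O(1/u)$ for some constant $K$.

For two solutions near the zero, compared at equal $u$, Eq. (12) gives $d(\xi_1-\xi_2)/d\tau=[\lambda+O(e^{-\tau})](\xi_1-\xi_2)$. Hence, for as long as both remain near the zero,

$$\frac{(\xi_1-\xi_2)(u)}{(\xi_1-\xi_2)(u_1)}\asymp\Big(\frac u{u_1}\Big)^\lambda\qquad(u\ge u_1).\tag{15}$$

At $w_-$ the difference grows, so only one solution has slope $s_-$. At $w_+$, Eq. (15) shows that distinct solutions have distinct $K$. A higher solution meets each hyperbola at a smaller $w$, so $K$ is strictly decreasing in $a$.

For a solution of slope $s_+$, put $\bar w(u)=\xi^{-1}(Ku^\lambda)$. This solves $u\,d\bar w/du=g(\bar w)$. The curve $(\bar x,\bar y)=(\sqrt{u\bar w},\sqrt{u/\bar w})$ is the graph of a function $Y(x)$. The ratio $Y/x$ obeys an autonomous analytic equation in $\log x$, with linear rate $\gamma-1$ at $s_+$. It is therefore a convergent power series in $Cx^{\gamma-1}$ for large $x$, where $C=-s_+^{2+\lambda}K$. This proves the second formula in (4). For (1), the equation for $Y$ is

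$$Y'=\sqrt{(1+Y/x)^2-k^2}-Y/x.\tag{16}$$

Write $w=\bar w(1+\rho)$, so that $\rho=O(1/u)$, $x=\bar x\sqrt{1+\rho}$ and $y=\bar y/\sqrt{1+\rho}$. Both $Y'$ and $\bar y/\bar x$ equal $s_++O(x^{\gamma-1})$. Consequently

$$y-Y(x)=-\rho\,y\,[1+O(x^{\gamma-1})]=O(1/x).\tag{17}$$

### B. Summation of the Harmonics

For $f=1+k\cos u$, the function $F$ is even in $u$. The leading part of $R$ is then odd and has zero mean. Since $dW/du=O(1/u)$, one integration by parts in (14) improves the estimate to $\xi(W)=Ku^\lambda+O(u^{-2})$. It follows that $\rho=P(w_+,u)/(w_+u)+O(u^{\lambda-1})$.

At the zero $w_+$ we have $P=w_+[\theta(u)-u]$, where

$$\theta(u)=\int_0^u\frac{\sqrt{1-e^2}}{1+e\cos v}\,dv,\qquad e=\frac k{1+s_+}.$$

This is Kepler's relation between the true anomaly $u$ and the eccentric anomaly $\theta$. Its classical inversion is

$$u=\theta+2\sum_{m=1}^\infty\frac{\beta^m}m\sin m\theta,\qquad\beta=\frac{1-\sqrt{1-e^2}}e=\frac{1-s_+}k.\tag{18}$$

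Equation (17) now reads $y=Y+(u-\theta)/x+O(x^{\gamma-2})$. Multiplying by $x$ gives $\theta=xY+O(x^{\gamma-1})$, and substitution into (18) proves (4).

For small $k$ we have $\beta\sim k/4$, and the first three amplitudes reduce to $k/2$, $k^2/16$ and $k^3/96$, as in (2). The constant $b$, however, must be replaced by $Cx^\gamma$, and $C$ vanishes for at most one initial value. Because $\gamma=k^2/8+O(k^4)$, this term looks constant while $\log x\ll8/k^2$.

## IV. Asymptotic Transition at $k=2/\sqrt3$

### A. Nonnegative Initial Values

GYB start from $y(0)=0$. We show that this solution is growing for all $1<k\le k_c$.

For $u\le\pi/3$ we have $y'\ge3/2$, so $y^2\ge\pi/2$ at $u=\pi/3$. For $u\le\pi/2$ we have $f\ge1$ and $w\le1$, so (8) gives $d(y^2)/du\ge1$. Therefore $y^2\ge2\pi/3$ at $u=\pi/2$.

On $[\pi/2,3\pi/2]$, the force is negative only where $|u-\pi|<\pi/6$, and it is always greater than $-0.155$. In that subinterval, as long as $y^2\ge\pi/2$, we have $w\le7/3$ and

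$$\frac{d(y^2)}{du}\ge-\frac{0.31}{1-0.155\cdot7/3}>-\frac12.$$

Thus $y^2$ loses less than $\pi/6$. It follows that $y^2>\pi/2$ and $w<3<w_0$ throughout $[\pi/2,3\pi/2]$.

Now apply (10) with $\omega=3$. The function $F(3,u)$ is positive exactly when $\cos u<-2/(3k)$. Let $u_1\in(\pi,3\pi/2)$ be the point where it turns negative. Over the next period it is first negative and then positive, with total integral $2\pi g(3)\le0$. Hence $\int_{u_1}^uF(3,v)\,dv\le0$ for all $u\ge u_1$.

Since $Z(u_1)<0$, we conclude that $w<3$ forever, and the solution is growing. The condition $Z(u_1)<0$ is open in $a$, so $a_*<0$.

For every $a\ge0$, then, growth occurs if and only if $k\le k_c$. The limiting slope drops discontinuously from $1/3$ to $0$. The branch point found by GYB at $k=1$ marks the appearance of captured solutions, but growing solutions continue beyond it.

### B. The Critical Solution

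Put $r^2=3k^2-4$. Near $w=3$ and $k=k_c$, Eq. (11) can be written

$$g(w)=q(w,r^2)\,[(w-3)^2+r^2w^2],\qquad q(3,0)=\tfrac18,\tag{19}$$

with $q$ smooth and positive.

Take $k=k_c$, and let $W_*$ belong to $a=a_*$. Then $W_*=3+O(e^{-\tau})$. The lower bound holds because the hypothesis of (i) never holds for this solution. The upper bound follows on integrating (12) to infinity and using $g\ge0$.

For any other solution near $3$, the difference $V=W-W_*$ satisfies $dV/d\tau=V^2/8+O(|V|^3)+O(e^{-\tau})V$. An integrating factor $I=1+O(e^{-\tau})$ removes the last term:

$$\frac d{d\tau}\frac IV=-I\Big[\frac18+O(V)\Big].\tag{20}$$

If $a>a_*$, then $V\to0$. Integration gives first $1/V\sim-\tau/8$, and then $1/V=-\tau/8+O(\log\tau)$. Since $\tau=2\log x+O(1)$,

$$y=\frac x3+\frac{4x}{9\log x}+O\Big(\frac{x\log\log x}{\log^2x}\Big)\qquad(k=k_c,\ a>a_*).\tag{21}$$

### C. Divergence of the Captured Phase

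We need an exit estimate for $k>1$. Suppose that $g>0$ on $[\omega_1,w_0)$ and that $W=\omega_1$ at a large value $u=u_1$. We claim that $L\asymp u_1$, locally uniformly in $k$.

Choose $\omega>\omega_1$ with $g(\omega)\ge2w_0$. By (12), $W$ reaches $(\omega+w_0)/2$ at some $u_2=O(u_1)$. Barrier (ii) then gives $Z>2w_0(u-u_2)$, whereas $Z<w_0u$ at every minimum of $f$ that is crossed. Hence $\sup u\le2u_2+2\pi$. Also $L\ge u_1-2\pi$, because $u$ cannot cross a positive multiple of $2\pi$ downward. This proves the claim.

First let $a\to a_*^-$ at fixed $k$. At a fixed large $u$ we have $W-W_*\asymp a_*-a$, where $W_*$ again belongs to $a_*$. Equation (15), or (20) when $k=k_c$, determines when this difference reaches a fixed small size. The exit estimate then gives

$$L\asymp(a_*-a)^{-1/\lambda_-}\quad(1<k<k_c),\qquad\log L\asymp\frac1{a_*-a}\quad(k=k_c),\tag{22}$$

where $\lambda_-=(1-3s_-)/(4s_-)$.

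Next fix $a>a_*(k_c)$ and let $k\to k_c^+$. Work in a fixed small neighborhood of $3$, whose upper end is $\omega_1$. There (19) implies $|g'|=O(\sqrt g)$, uniformly in $k$. As long as the remainder in (12) is smaller than $g(W)$, the variable $W$ increases and $Q=g(W)^{-1/2}$ has a bounded $\tau$-derivative.

At $k=k_c$ we found $Q\sim\tau/\sqrt8$. Choose a large $\tau_1$ at which $W<3$ and $Q<\tau_1$. By continuity these inequalities also hold for $k$ near $k_c$. Then $Q=O(\tau)$, and the remainder divided by $g(W)$ is $O(\tau^2e^{-\tau})$. If $\tau_1$ is large enough, the assumption on the remainder therefore holds until $W=\omega_1$.

Dividing (12) by $g(W)$ and integrating shows that $W$ reaches $\omega_1$ at

$$\tau=\int_{W(\tau_1)}^{\omega_1}\frac{dW}{g(W)}+O(1)=\frac{8\pi}{3r}+O(1).$$

The last step follows by completing the square in (19). Together with the exit estimate, this proves (5).

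## V. Separatrices

### A. Existence and Accumulation

The rescaling $y\mapsto y/\sqrt k$, $x\mapsto\sqrt k\,x$ converts (1) into

$$y'=c+\cos(xy),\qquad c=1/k.\tag{23}$$

We take $0\le c<1$. The case $c=0$ is the BFK equation after rescaling by $\sqrt\pi$. Put $s_0=1-c$, $u_*=(2n-1)\pi$ and $x_*^2=u_*/s_0$.

As in [7–9], consider the strip $u_*\le u\le2\pi n$, $x\ge x_*$. Solutions cross its upper and lower edges only outward as $x$ increases. A limit of solutions continued backward from large $x$ therefore stays in the strip. It tends to $L_n=2\pi n-\arccos(-c)$, the only zero of $f$ there. It is the only solution with this limit, since $f'(L_n)>0$ makes the difference of two such solutions grow. We call it the $n$th separatrix and denote its initial value by $a_n$.

For $1<k\le k_c$, the sequence $a_n$ increases to $a_*$, and (22) gives

$$a_*-a_n\asymp n^{-\lambda_-}\quad(1<k<k_c),\qquad a_*-a_n\asymp1/\log n\quad(k=k_c).\tag{24}$$

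In the rest of this section $0\le c<\sqrt3/2$ is fixed. Every solution is then captured, so $a_n\to\infty$. When $a_n>0$, the phase $u$ increases along the whole separatrix. Indeed, a maximum would have $f(u)<0$, hence $u<L_n$, and $u$ would decrease afterward.

### B. The Adiabatic Invariant

With $s=y/x$ and $\delta=s-s_0$, Eq. (8) reads

$$u\frac{d\delta}{du}=s\Big[1-\frac{2s}{\delta+1+\cos u}\Big].\tag{25}$$

For $\delta>0$, averaging replaces the denominator by $\Omega=\sqrt{\delta(2+\delta)}$, and $\Omega<2s$ because $g$ has no zero. The averaged equation conserves

$$E=ue^{G(\delta)},\qquad G(\delta)=\int_0^\delta\frac{\Omega\,d\delta}{s(2s-\Omega)}.\tag{26}$$

For small $\delta$,

$$G=G_0\delta^{3/2}+\frac{\delta^2}{4s_0^3}+O(\delta^{5/2}),\qquad G_0=\frac{\sqrt2}{3s_0^2}.\tag{27}$$

Equivalently, $E=y^2e^{\Gamma(w)}$ with $\Gamma=\log w+\int_w^{w_0}dw/g$. The function $\Gamma$ is analytic at $w=0$, so $E=a^2/A$ at $x=0$, where $A=e^{-\Gamma(0)}$.

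To find $A$, substitute $s+c=(\varrho+1/\varrho)/2$ in the averaged equation $x\,ds/dx=\Omega-2s$. With $\nu=\sqrt{3-4c^2}$, the solution is

$$\log x=\tfrac13\log\varrho-\tfrac23\log(\varrho^2-4c\varrho+3)-\frac{4c}{3\nu}\arctan\frac{\varrho-2c}\nu+\text{const}.$$

The constant $A$ is the value of $y^2$ at $\varrho=\infty$ divided by the value of $u$ at $\varrho=1$:

$$A=(4-4c)^{1/3}\exp\Big[-\frac{8c}{3\nu}\Big(\frac\pi2+\arctan\frac{2c-1}\nu\Big)\Big].\tag{28}$$

We follow the $n$th separatrix backward through the points $u_j=2\pi(n-j)$, $j=1,\dots,n$. Let $\delta_j$ and $E_j$ be the values there, and put $\Phi_j=E_j-u_j$. The quantity we want is $\Phi_n=a_n^2/A$.

### C. The Turning-Point Region

We first find $\Phi_j$ for fixed $j$ as $n\to\infty$. Define

$$\mu=\Big(\frac{s_0^2}{u_*}\Big)^{1/3},\quad\sigma=\frac\mu{2s_0},\quad v=u-u_*,\quad z=\frac\mu2(x_*^2-x^2),\quad p=\frac{\tan(v/2)}\mu.$$

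Equation (23) is exactly equivalent to

$$\frac{dp}{dz}=-\zeta-(1+\mu^2\zeta)p^2,\qquad\zeta\equiv\frac\delta{2\mu^2}=\frac{z+\sigma v}{1-2\mu^2z/s_0}.\tag{29}$$

Let $\psi_0(z)=\operatorname{Ai}(-z)$, with zeros $\alpha_1<\alpha_2<\cdots$. Put $p_0=\psi_0'/\psi_0$, $\kappa_j=\psi_0'(\alpha_j)^2$ and $S_j=\kappa_1+\dots+\kappa_j$.

For $z\le0$ the separatrix is in the strip, so $0\le v<\pi$ and $p\ge0$. Moreover $-\zeta\le|z|$ and $1+\mu^2\zeta\ge1/2$. Thus $dp/dz\le|z|-p^2/2$, and comparison on $[z-1,z]$ gives $p\le\sqrt{2(1+|z|)}+2$. Since $v\le2\mu p$, we obtain, uniformly for $z\le0$,

$$\frac d{dz}(p-p_0)=-(p+p_0)(p-p_0)+O\big(\mu^2(1+z^2)\big).$$

Here $p+p_0\ge p_0(0)>0$, and $p-p_0$ grows at most polynomially as $z\to-\infty$. Integration from $-\infty$ gives $p(0)=p_0(0)+O(\mu^2)$.

For $z\ge0$ write $p=\chi/\psi$, where $\psi(0)=\psi_0(0)$ and

$$\psi'=(1+\mu^2\zeta)\chi,\qquad\chi'=-\zeta\psi.\tag{30}$$

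Then $v/2$ is the continuous argument of $\psi+i\mu\chi$. The $j$th zero $z_j$ of $\psi$ occurs at $v=-(2j-1)\pi$, that is, at $u=u_j$.

On a fixed $z$-interval, $|v|\le u_*$ implies $\delta=O(1)$. Since $dv/dz=-(\delta+1-\cos v)/\mu$, we get $v=O(1/\mu)$ and hence $\zeta=O(1)$. So $\psi$ has a bounded number of zeros, and in fact $v=O(1)$. It follows that $\zeta=z+\sigma v+O(\mu^2)$ and $(\psi,\chi)=(\psi_0,\psi_0')+O(\mu)$. Away from the points $\alpha_i$, therefore, $v$ converges boundedly to $-2\pi N(z)$, where $N(z)$ counts the zeros $\alpha_i<z$.

By (30),

$$(\psi_0\chi-\psi_0'\psi)'=-\sigma v\psi_0^2+O(\mu^2).$$

Integrate from $0$ to $z_j$, and use $(z\psi_0^2+\psi_0'^2)'=\psi_0^2$. The result is

$$\kappa_j(z_j-\alpha_j)=2\pi\sigma\int_0^{\alpha_j}N\psi_0^2\,dz+o(\sigma)=2\pi\sigma(j\kappa_j-S_j)+o(\sigma).$$

At $u_j$ we thus have $\zeta=\alpha_j+2\pi\sigma(\tfrac12-S_j/\kappa_j)+o(\sigma)$. Equation (27) gives $\Phi_j=\frac43\zeta^{3/2}+2\sigma\zeta^2+O(\sigma^2)$, so

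$$\Phi_j=\tfrac43\alpha_j^{3/2}+\sigma h_j+o(\sigma),\qquad h_j=2\alpha_j^2+2\pi\alpha_j^{1/2}-\frac{4\pi\alpha_j^{1/2}S_j}{\kappa_j}.\tag{31}$$

### D. The Oscillatory Region

We next prove a uniform recurrence. There are a constant $\Phi_*$ and a function $\mathcal D(t)=O(t^2)$, holomorphic near $t=0$ and depending only on $c$, with the following property. If $j<n$, $\delta_j>0$ and $\Phi_j\ge\Phi_*$, then $\delta_{j+1}>0$ and

$$\Phi_{j+1}=\Phi_j+2\pi+\mathcal D(1/\Phi_j)+O\big(E_j^{-1/3}\Phi_j^{-5/3}\big).\tag{32}$$

Denote values at the midpoint $u_j-\pi$ of the period by a subscript $\mathrm m$. Now let $v=u-u_{\mathrm m}\in[-\pi,\pi]$, and put $\Delta=\log(E_j/E_{j+1})$. Fix a small $\delta_*>0$.

*The case $\delta_j\le\delta_*$.* With $\epsilon=1/u_{\mathrm m}$, Eq. (25) becomes

$$\frac{d\delta}{dv}=\frac{\epsilon s}{1+\epsilon v}\Big[1-\frac{2s}{\delta+1-\cos v}\Big],\qquad\Delta=\big[\log(1+\epsilon v)+G(\delta)\big]_{-\pi}^{\pi}.\tag{33}$$

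Regard $\epsilon$ as a free parameter at fixed $\delta_{\mathrm m}$. The equation is invariant under $(v,\epsilon)\mapsto(-v,-\epsilon)$, so $\Delta$ is odd in $\epsilon$. Its linear term vanishes by the definition of $G$. Hence $\Delta$ vanishes to third order at $\epsilon=0$.

For uniformity as $\delta_{\mathrm m}\to0$, set $\delta=\delta_{\mathrm m}H(v)$ and $\eta=\epsilon\delta_{\mathrm m}^{-3/2}$, and allow $\eta$ to be complex. While $|H-1|\le1/2$, the denominator in (33) has real part at least a constant times $\delta_{\mathrm m}+v^2$. Thus

$$\frac{dH}{dv}=O\Big(\frac{|\eta|\sqrt{\delta_{\mathrm m}}}{\delta_{\mathrm m}+v^2}\Big),$$

and this bound has integral $O(|\eta|)$. On a fixed disk $|\eta|\le\eta_0$, the solution therefore exists over the whole period and is holomorphic in $\eta$. The same estimate, started at $v=\pi$, shows that the actual separatrix has $\delta\asymp\delta_j$ over the period and $\eta\asymp1/\Phi_j$. Its value of $\eta$ lies well inside the disk if $\Phi_*$ is large.

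Uniformly on the disk,

$$\frac{dH}{dv}=-\frac{2s_0^2\eta\sqrt{\delta_{\mathrm m}}}{\delta_{\mathrm m}H+v^2/2}+O(\sqrt{\delta_{\mathrm m}}).$$

Let $H_\pm(\eta)$ be the limits as $X\to\pm\infty$ of the solution of

$$\frac{dH}{dX}=-\frac{2s_0^2\eta}{H+X^2/2},\qquad H(0)=1.$$

Put $X=v/\sqrt{\delta_{\mathrm m}}$ and apply Gronwall's inequality, whose kernel is $O((1+X^2)^{-1})$ and so is integrable. This gives $H(\pm\pi)=H_\pm(\eta)+O(\sqrt{\delta_{\mathrm m}})$. By (27),

$$\delta_{\mathrm m}^{-3/2}\Delta=D(\eta)+O(\sqrt{\delta_{\mathrm m}}),\qquad D=2\pi\eta+G_0\big(H_+^{3/2}-H_-^{3/2}\big).\tag{34}$$

The left side vanishes to third order at $\eta=0$, and so does its uniform limit $D$. The Schwarz lemma then improves the error in (34) to $O(\sqrt{\delta_{\mathrm m}}\,|\eta|^3)$. Since $E_j=u_{\mathrm m}[1+O(\delta_{\mathrm m}^{3/2})]$, we have

$$E_{j+1}-E_j=-\frac{D(\eta)}\eta+O(\sqrt{\delta_{\mathrm m}}\,\eta^2),\qquad\frac1{\Phi_j}=\frac{\eta}{G_0H_+(\eta)^{3/2}}\big[1+O(\sqrt{\delta_{\mathrm m}})\big].$$

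The map $\eta\mapsto t=\eta/(G_0H_+^{3/2})$ is invertible near zero, so we may define $\mathcal D(t)=-D(\eta)/\eta$. Because $\sqrt{\delta_{\mathrm m}}\asymp(\Phi_j/E_j)^{1/3}$, this proves (32) in the first case.

*The case $\delta_j>\delta_*$.* Here $\Phi_j\asymp E_j\asymp y^2$ is large, and $w$ stays in a fixed compact subset of $[0,w_0)$ during the period. With $\epsilon=1/y_{\mathrm m}^2$ and $H=y^2/y_{\mathrm m}^2$, Eq. (8) becomes

$$\frac{dH}{dv}=\frac{2\epsilon f}{1+wf},\qquad w=\frac{w_{\mathrm m}+\epsilon v}H,\qquad\Delta=\big[\log H+\Gamma(w)\big]_{-\pi}^\pi.$$

This system is regular, even in the last period, which ends at $u=0$. It has the same symmetry as before. Again $\Delta$ is odd in $\epsilon$ and has no linear term, so $\Delta=O(\epsilon^3)$. Hence $E_{j+1}-E_j=O(\Phi_j^{-2})$. This is equivalent to (32), because $E_j\asymp\Phi_j$.

### E. Matching

We use the standard expansions [14, Sec. 9.9]

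$$\alpha_j=T_j^{2/3}[1+O(j^{-2})],\qquad\kappa_j=\frac{T_j^{1/3}}\pi\Big[1+\frac5{24T_j^2}+O(j^{-4})\Big],\qquad T_j=\frac{3\pi}2\Big(j-\frac14\Big).$$

Put $\Phi_j^0=\frac43\alpha_j^{3/2}=2\pi(j-\frac14)+O(1/j)$, and fix $J$ with $\Phi_J^0>\Phi_*$. For large $n$, Eq. (31) allows us to start the recurrence at $J$. If $\Phi_*$ is large, each step increases $\Phi_j$ by between $\pi$ and $3\pi$. Thus $\Phi_j\asymp j$ and $E_j\asymp n$ for $J\le j\le n$.

Letting $n\to\infty$ at fixed $j$ shows that $\Phi_j^0$ satisfies (32) with no error term. Since $\sigma\asymp n^{-1/3}$, the differences $e_j=\Phi_j-\Phi_j^0$ obey

$$|e_{j+1}-e_j|=O\big(j^{-3}|e_j|+\sigma j^{-5/3}\big).$$

As $e_J=O(\sigma)$, all the $e_j$ are uniformly $O(\sigma)$. Summing then gives $|e_n-e_j|=O(\sigma j^{-2/3})$, uniformly for $J\le j\le n$.

Divide by $\sigma$, let $n\to\infty$ using (31), and then let $j\to\infty$. This shows that $h=\lim h_j$ exists and that $e_n/\sigma\to h$. Since $\sigma=\frac12(s_0u_*)^{-1/3}$, we arrive at the quantization rule for (23):

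$$\frac{a_n^2}{2\pi A}=n-\frac14+\frac B{[(1-c)n]^{1/3}}+o(n^{-1/3}),\qquad B=\frac h{4\pi(2\pi)^{1/3}}.\tag{35}$$

For (1), set $c=1/k$ and replace $A$ by $kA$. For the BFK equation, set $c=0$ and replace $A$ by $2^{2/3}/\pi$, which gives (6).

Applying the Euler–Maclaurin formula to $S_j$ cancels the growing terms in $h_j$ and leaves

$$B=-\frac\pi{(2\pi)^{1/3}}\left[\frac1\pi\Big(\frac{3\pi}2\Big)^{1/3}\zeta_{\mathrm H}\Big(-\frac13,\frac34\Big)+\sum_{j=1}^\infty\Big(\operatorname{Ai}'(-\alpha_j)^2-\frac{T_j^{1/3}}\pi\Big)\right],\tag{36}$$

where $\zeta_{\mathrm H}$ is the Hurwitz zeta function.

### F. Comparison to Published Numerical Results

The constant (36) can be evaluated by hand. The first term in brackets is approximately $-0.04780$. From tabulated Airy values [14], the sum begins $0.00684+0.00189+0.00091$, and the expansion of $\kappa_j$ gives about $0.00340$ for its tail. Hence $B\approx0.0592$.

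The table compares (6), without its remainder, to the eigenvalues published by BFK [8]. No parameter is fitted, and the comparison plays no role in the proof.

| $n$ | 1 | 2 | 3 | 6 |
|---|---|---|---|---|
| $2^{5/6}\sqrt n$ | 1.7818 | 2.5198 | 3.0862 | 4.3645 |
| Eq. (6) | 1.6028 | 2.3885 | 2.9767 | 4.2847 |
| Ref. [8] | 1.6026 | 2.3884 | 2.9767 | 4.2847 |

## VI. Generalized Resonances

GYB also considered phase offsets and additional harmonics. They found that harmonics contribute additively to the memory at leading order, and left the cross terms open. Sections II A and III A apply to any force $f=1+\Pi$, where $\Pi\not\equiv0$ is analytic, periodic and of zero mean.

Every solution is therefore captured or has a limiting slope $s>\max(0,-\min f)$ that satisfies

$$\Big\langle\frac{f-s}{f+s}\Big\rangle=0.\tag{37}$$

There are at most two such slopes, however many harmonics are present. Growing solutions exist if and only if $\langle(1+wf)^{-1}\rangle\le1/2$ for some $w\in(0,w_0)$. Jensen's inequality gives $s<1$, so the memory always reduces the slope.

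If the largest root $s_+$ is simple, the solutions with that slope satisfy $y=s_+x+Cx^\gamma+O(x^{2\gamma-1})$, with $\gamma$ given by (13). A phase offset in (1) changes none of $s_\pm$, $\gamma$ and $k_c$, since these depend only on means over a period.

For small $\Pi$, expansion of (37) gives

$$s_+=1-\tfrac12\langle\Pi^2\rangle+\tfrac14\langle\Pi^3\rangle+O(\|\Pi\|_\infty^4).\tag{38}$$

The quadratic term is the additive rule of GYB. For $\Pi=k_1\cos u+k_2\cos2u$, the first cross term is $3k_1^2k_2/16$.

## VII. Conclusions

We have classified the late-time behavior of the frequency-resonance equation for all strengths and initial values. The perturbative memory of GYB is the beginning of an algebraic function of $k$. Their harmonics sum to a Kepler series, and their constant offset is a slowly growing power of $x$.

There are two distinct thresholds. Captured solutions appear at $k=1$, and growing solutions disappear above $k=2/\sqrt3$. Between these values the two kinds coexist, separated by a single solution of slope $s_-$ at which the separatrices accumulate. Above the second threshold the separatrices extend to infinity and obey (35).

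These results concern the model (1) and do not decide whether it describes a physical inspiral. Two mathematical questions remain open here. One is the size of the remainder in (35), for which we have shown only $o(n^{-1/3})$. The other is the form of that rule when $f$ is not even, since our proof uses reflection symmetry over each period.
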